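\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{microtype,array,booktabs,tabularx}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\PG}{\operatorname{PG}}
\newcommand{\wt}{\operatorname{wt}}
\numberwithin{equation}{section}
\title{An Excess Polynomial and a Digit Refinement\\ of the Griesmer Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $q$ be a power of a prime $p$, and let $g_q(k,d)$ be the Griesmer
sum. We prove that a linear $[n,k,d]_q$ code with a nonzero word of
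weight $w$ satisfies
\[
 n\ge qJ+g_q\bigl(k,d-(q-1)J\bigr)
 \qquad\text{whenever}\qquad \binom{w-d}{J}\not\equiv0\pmod p .
\]
Ward's divisibility conjecture, recently proved by Zhang and by Deng and
Zhang, follows when the code meets the Griesmer bound and $q\mid d$. The
inequality needs neither assumption. Over prime fields it gives the exact
minimum length for every $k\ge2$, every $J$ and all large $d$; over $\F_8$
it does not. The proof bounds the digit sums of the exponents of one
univariate polynomial. The same polynomial shows that, under conditions
on the digits of $d$, a Griesmer code is a punctured divisible Griesmer
code. As a consequence, a Griesmer code over $\F_p$ is of
Solomon--Stiffler type if all digits of $-d$ modulo $p^{k-1}$ are less
than $p/2$.

\medskip
\textbf{MSC:} 94B05; 94B65; 51E21.

\textbf{Keywords:} Griesmer bound; Ward's divisibility conjecture;
Lucas' theorem; linearized polynomials; minihypers.
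\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

Fix a prime $p$ and a power $q=p^f$. All codes are linear, have positive
dimension, and may have repeated columns. For an arbitrary integer $x$, put
\[
 g_q(k,x)=\sum_{i=0}^{k-1}\left\lceil\frac{x}{q^i}\right\rceil .
\]
Every $[n,k,d]_q$ code has $n\ge g_q(k,d)$
\cite{Griesmer,SolomonStiffler}, and those with equality are the
\emph{Griesmer codes}. A code is \emph{$\Delta$-divisible} if $\Delta$
divides all its weights. Ward \cite[Conjecture 10]{Ward2001} conjectured
that
\begin{equation}\label{eq:ward}
 C\text{ Griesmer},\quad p^e\mid d,\quad e\ge f
 \quad\Longrightarrow\quad C\text{ is $p^{e-f+1}$-divisible}.
\end{equation}
This is now a theorem \cite{Zhang,DengZhang}, and its exponent cannot be
raised as a function of $e$ \cite{ZhangLiang}. However, it is empty when
$q\nmid d$, and it does not apply to a code that is even one coordinate
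longer than the Griesmer bound. We remove both restrictions.

The results are expressed through two sets of base-$q$ digits. For
$k\ge2$ and a nonzero codeword $c$, write
\begin{equation}\label{eq:digits}
 -d\equiv\sum_{i=0}^{k-2}a_iq^i\pmod{q^{k-1}},\qquad
 \wt(c)-d=\sum_{i\ge0}e_iq^i,\qquad 0\le a_i,e_i<q,
\end{equation}
and set $a_{k-1}=0$. We call $\wt(c)-d$ the \emph{excess} of $c$.
A Griesmer code is of \emph{Solomon--Stiffler type} if its columns are
obtained from $\lceil d/q^{k-1}\rceil$ copies of $\PG(k-1,q)$ by deleting,
for each $i$, exactly $a_i$ projective subspaces of dimension $i$. In such
a code $e_i\le a_i$ for all $i$. We ask how much of this behaviour is
shared by all codes.

\subsection{Related work}

Four lines of earlier work bear on this question.

\begin{enumerate}
\item \emph{Divisibility of Griesmer codes.}
The binary case of \eqref{eq:ward} is due to Dodunekov and Manev
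\cite{DodunekovManev}, and the prime and quaternary cases to Ward
\cite{Ward1998,Ward2001}. Deng, Huang, and Xiang \cite{DHX} obtained
weaker exponents for all $q$. Zhang \cite{Zhang} proved \eqref{eq:ward}
through a bound on zero hyperplanes, and Deng and Zhang \cite{DengZhang}
proved it through symmetric functions of the $(q-1)$-st powers of the
coordinate forms. Both proofs use induction over shortened Griesmer codes.
An earlier unpublished proof by Liu has been reported; see the discussion
in \cite{Zhang}.

\item \emph{Sharp divisors.}
When $q^{k-2}\mid d$, Landjev and Vandendriessche \cite{LV} bound the
divisor in terms of the digit $a_{k-2}$; for the plane see Hill and Ward
\cite{HillWard}. Zhang and Liang \cite{ZhangLiang} show that this bound is
sharp, and that every exponent permitted by \eqref{eq:ward} occurs when
$q^{k-1}\nmid d$.

\item \emph{Extension and classification.}
Extension theorems for Griesmer codes, such as \cite{LR}, assume that the
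weights lie in few residue classes modulo $q$. Helleseth \cite{Helleseth}
classified the binary Griesmer codes with $d\le2^{k-1}$. For larger $q$,
Solomon--Stiffler structure has been proved when all $a_i\le1$ (Hamada;
Landjev and Storme \cite{LandjevStorme} for repeated points), when there
is a single small nonzero digit (Govaerts and Storme \cite{GS}), and when
the sum of all digits is small; see the survey \cite{Storme}. In
$\PG(2,p)$ the threshold $p/2$ comes from the theorems of Blokhuis
\cite{Blokhuis} and Ball \cite{Ball} on blocking sets.

\item \emph{Polynomials vanishing to high order.}
Our Lemma~\ref{lem:order} is the multiplicity form of the Combinatorial
Nullstellensatz, due to Bruen \cite{Bruen} and to Ball and Serra
\cite{BallSerra}. Embedding a vector space in a field and describing its
hyperplanes by linearized polynomials goes back to Jamison's work on
coverings \cite{Jamison}, whose extremal examples also underlie our
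construction in Section~\ref{sec:optimal}.
\end{enumerate}

Table~\ref{tab:comparison} compares the hypotheses and conclusions.

\begin{table}[tbp]
\centering
\caption{Restrictions on the weights of an $[n,k,d]_q$ code.}
\label{tab:comparison}
\renewcommand{\arraystretch}{1.25}
\begin{tabularx}{\textwidth}{@{}lllX@{}}
\toprule
Result & Codes & Distances & Conclusion\\
\midrule
\cite{Zhang,DengZhang} & Griesmer & $q\mid d$ & the divisor in \eqref{eq:ward}\\
\cite{LV,ZhangLiang} & Griesmer & $q^{k-2}\mid d$ & the sharp divisor for large $d$\\
Theorem~\ref{thm:digits}(ii) & Griesmer & all & a condition on $e_i$ whenever $a_i+a_{i+1}<q$\\
Theorem~\ref{thm:bound} & all & all & a length bound, exact for $q=p$ and large $d$\\
\bottomrule
\end{tabularx}
\end{table}

\subsection{Our contribution and main results}

Write $J\preceq m$ if $\binom mJ\not\equiv0\pmod p$. By Lucas' theorem
this says that no base-$p$ digit of $J$ exceeds the corresponding digit of
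$m$, so $\preceq$ is transitive. Put
\[
 B_q(k,d;J)=qJ+g_q\bigl(k,d-(q-1)J\bigr).
\]

\begin{theorem}[Length bound]\label{thm:bound}
Let $c$ be a nonzero word of an $[n,k,d]_q$ code. Then
\[
 n\ge B_q(k,d;J)\qquad\text{for every integer $J\ge0$ with }
 J\preceq\wt(c)-d .
\]
\end{theorem}

The choice $J=0$ is the Griesmer bound. With $w=d+J$ one has
\[
 B_q(k,d;J)=w+g_q\bigl(k-1,\;d-w+\lceil w/q\rceil\bigr),
\]
so $J=\wt(c)-d$ gives the classical bound from the residual code of $c$
\cite[Theorem 2.7.1]{HuffmanPless}. Theorem~\ref{thm:bound} says that this
bound holds for all the intermediate values $w=d+J$, although the code
need not have a word of weight $w$. For example, $B_4(3,4;1)=7$ forces the
weights of the $[6,3,4]_4$ hexacode to be even, while $B_4(3,4;2)=6$
permits the weight $6$.

Particular choices of $J$ give the following restrictions.

\begin{theorem}[Digits of the excess]\label{thm:digits}
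Let $c$ be a nonzero word of an $[n,k,d]_q$ code $C$ with $k\ge2$, and use
the notation \eqref{eq:digits}.
\begin{enumerate}
\item[\rm(i)] At most $n-g_q(k,d)$ indices $i\le k-2$ have $a_i=0$ and
$p\nmid e_i$.
\item[\rm(ii)] If $C$ is Griesmer and $0\le i\le k-2$, then
\[
 \binom{e_i}{j}\equiv0\pmod p\qquad(a_i<j\le q-a_{i+1}).
\]
In particular, if $q=p$ and $a_i+a_{i+1}<p$, then $e_i\le a_i$.
\item[\rm(iii)] If $C$ is Griesmer, $1\le h\le k-2$, and
$d\equiv bq^h\pmod{q^{h+1}}$ with $1\le b<q$, then $C$ is
$q^{h-1}p^{1+\lfloor\log_pb\rfloor}$-divisible.
\end{enumerate}
\end{theorem}

Part (iii) implies \eqref{eq:ward}, since $\lfloor\log_pb\rfloor$ is at
least the $p$-adic valuation of $b$, and since a Griesmer code with
$q^{k-1}\mid d$ has constant weight \cite[Corollary 5]{Ward1998}. For
$k=h+2$ it is the bound of \cite{LV}, and in general it could also be
deduced from the shortening criterion of \cite{DengZhang}. The new
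information lies in (i) and (ii). If $q=p$ and $p^h\mid d$ with $h<k$,
then (i) allows at most $n-g_p(k,d)$ nonzero digits among the lowest $h$
digits of any weight. If $C$ is a Griesmer code over $\F_5$ with $k\ge4$
and $d\equiv-6\pmod{125}$, then (ii) makes every excess congruent to $0$,
$1$, $5$ or $6$ modulo $125$.

It is natural to ask whether Theorem~\ref{thm:bound} is the whole truth
for large $d$. The answer depends on the field.

\begin{theorem}[Optimality]\label{thm:optimal}
Let $q=p$ be prime, $k\ge2$ and $J\ge0$. For all sufficiently large $d$,
the least length of an $[n,k,d]_q$ code with a nonzero word $c$ satisfying
$J\preceq\wt(c)-d$ is
\[
 \max_{J'\preceq J}B_q(k,d;J').
\]
The same statement is false for $q=8$, $k=3$ and $J=6$.
\end{theorem}

We do not determine this least length for non-prime $q$ or for small $d$.
Our last two results pass from weights to structure.

\begin{theorem}[Extension]\label{thm:extension}
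Let $C$ be a Griesmer $[n,k,d]_q$ code and let $1\le h\le k-1$. Suppose that
\begin{enumerate}
\item[\rm(a)] $a_{h-1}=0$ and $a_h\le q-q/p$; or
\item[\rm(b)] $q=p$, $p^{h-1}\mid d$, $2a_{h-1}<p$ and $a_{h-1}+a_h<p$.
\end{enumerate}
Then $C$ is obtained by puncturing a $q^h$-divisible Griesmer code of
dimension $k$ and minimum distance $q^h\lceil d/q^h\rceil$.
\end{theorem}

\begin{theorem}[Classification]\label{thm:classification}
If $q=p$ and $2a_i<p$ for every $i$, then every Griesmer $[n,k,d]_p$ code
is of Solomon--Stiffler type.
\end{theorem}

Here each digit is bounded separately, so the digit sum may grow with $k$.
The bound $p/2$ cannot be raised; see Remark~\ref{rem:sharp}.

The proofs use the polynomial whose roots are the messages, each repeated
according to its excess. We show that its exponents have small digit sums,
which forces many coefficients to vanish. When the messages are embedded
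generically in a field, the leading pole of the $J$-th coefficient at a
message is the binomial coefficient in Theorem~\ref{thm:bound}. No
induction on the dimension is needed for this part.

\subsection{Organization}

Section~\ref{sec:polynomial} introduces the excess polynomial and finds
its vanishing coefficients. Section~\ref{sec:bound} deduces
Theorems~\ref{thm:bound} and~\ref{thm:digits}.
Section~\ref{sec:optimal} contains the construction and the counterexample
for Theorem~\ref{thm:optimal}, and Section~\ref{sec:splitting} proves the
two structure theorems.

\section{Complements and the excess polynomial}\label{sec:polynomial}

As usual, we replace the columns of a code by their complement in several
copies of the projective space; see, for instance,
\cite[Section 2]{ZhangLiang}.

\subsection{Excess, cost, and digit sums}

Let $V=\F_q^k$ and $v_i=(q^i-1)/(q-1)$. Choose a linear form $\lambda_P$
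representing each point $P\in\PG(V^*)$. For a rational-valued function
$\cF$ on $\PG(V^*)$, put
\[
 |\cF|=\sum_P\cF(P),\qquad
 w_\cF(u)=\sum_{\lambda_P(u)\ne0}\cF(P)\quad(u\in V).
\]
The map $\cF\mapsto w_\cF$ is a bijection onto the rational-valued
functions on $\PG(V)$, because the point--hyperplane non-incidence matrix
is nonsingular. For an integer $D$, the pair $(\cF,D)$ has \emph{excess
function} and \emph{cost}
\[
 \delta=D-w_\cF,\qquad s=qD-(q-1)|\cF|.
\]
Both are additive in the pair, and $\delta(0)=D$.

Let an $[n,k,d]_q$ code without zero coordinates have column
multiplicities $M$, so that $n=|M|$ and the message $u$ has weight
$w_M(u)$. For an integer $\mu$, set
\begin{equation}\label{eq:complement}
 \cF=\mu-M,\qquad D=\mu q^{k-1}-d.
\end{equation}
Then $|\cF|=\mu v_k-n$, and $\delta(u)=w_M(u)-d$ is the excess of $u\ne0$.
Conversely, every integer-valued $\cF$ with $D=\max_{u\ne0}w_\cF(u)$
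arises in this way for all large $\mu$.

For an integer $m$, define
\[
 L_k(m)=\sum_{i=0}^{k-1}\left\lfloor\frac m{q^i}\right\rfloor,\qquad
 \rho(m)=qm-(q-1)L_k(m).
\]
Thus $\rho(m)$ is $\lfloor m/q^{k-1}\rfloor$ plus the base-$q$ digit sum
of $m\bmod q^{k-1}$. Since floors are superadditive,
\begin{equation}\label{eq:rho}
 \rho(m+m')\le\rho(m)+\rho(m'),\qquad
 \rho(q^i)=1\quad(0\le i<k),\qquad \rho(q^k)=q.
\end{equation}
From $g_q(k,\mu q^{k-1}-m)=\mu v_k-L_k(m)$ we get, in the situation
\eqref{eq:complement},
\begin{equation}\label{eq:dictionary}
 (q-1)\bigl(n-B_q(k,d;J)\bigr)=s-\rho\bigl(D+(q-1)J\bigr).
\end{equation}
In particular, the code is Griesmer exactly when $s=\rho(D)$. The
following standard form of the Griesmer bound allows negative
multiplicities.

\begin{lemma}\label{lem:minihyper}
Let $\cF$ be integer-valued, with $w_\cF(u)\le D$ for all $u\ne0$. Then
$|\cF|\le L_k(D)$. If equality holds and $0\le D<q^{k-1}$, then
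$\max_{u\ne0}w_\cF(u)=D$ and $\cF\ge0$.
\end{lemma}

\begin{proof}
For large $\mu$, the function $\mu-\cF$ defines a code of length
$n=\mu v_k-|\cF|$ and minimum distance at least $d=\mu q^{k-1}-D$. The
Griesmer bound gives the inequality. If equality holds, the distance is
exactly $d$, since $g_q(k,\cdot)$ is strictly increasing. For $k=1$ we
then have $\cF=0$. For $k\ge2$, the subcode $\ker\lambda_P$ has
$n-\mu+\cF(P)$ nonzero coordinates, and this number is at least
$g_q(k-1,d)=n-\mu$.
\end{proof}

In the equality case, with $0\le D<q^{k-1}$, we call $\cF$ a
\emph{minihyper of type $D$}. The complement of a Griesmer code with
$\mu=\lceil d/q^{k-1}\rceil$ is a minihyper of type $\sum a_iq^i$, and
every minihyper arises in this way for all large $\mu$.

\subsection{Vanishing to high order}

We need one known fact about polynomials on $\F_q^k$
\cite{Bruen,BallSerra}. Its proof is short.

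\begin{lemma}\label{lem:order}
Let $R\in\F_q[x_1,\ldots,x_k]$ have degree $N$ and vanish to order at
least $t$ at every point of $\F_q^k$. Then
\[
 R=\sum_{|\alpha|\ge t}R_\alpha\prod_{i=1}^k(x_i^q-x_i)^{\alpha_i},
 \qquad \deg R_\alpha\le N-q|\alpha|.
\]
\end{lemma}

\begin{proof}
The polynomials $x^\beta\prod_i(x_i^q-x_i)^{\alpha_i}$ with
$0\le\beta_i<q$ have leading forms $x^{\beta+q\alpha}$, and each monomial
occurs once in this way. Hence $R$ has such an expansion over all $\alpha$,
with the stated degree bounds and with each $R_\alpha$ of degree less than
$q$ in every variable. Take $R_\alpha\ne0$ with $m=|\alpha|$ minimal, and
$u\in\F_q^k$ with $R_\alpha(u)\ne0$. The part of degree $m$ of $R(u+\xi)$
is $(-1)^m\sum_{|\gamma|=m}R_\gamma(u)\xi^\gamma\ne0$. Therefore $m\ge t$.
\end{proof}

\subsection{The exponents of the excess polynomial}

Let $K=\F_q(\eta_1,\ldots,\eta_k)$ be a rational function field, and
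identify $V$ with the $\F_q$-span of $\eta_1,\ldots,\eta_k$ in $K$. For a
pair $(\cF,D)$ with $\delta\ge0$ and a subspace $U\le V$, define
\[
 \Phi(z)=\prod_{u\in V}(z-u)^{\delta(u)},\qquad
 \Pi_U(T)=\prod_{\langle u\rangle\in\PG(U)}
          \left(1+\frac{T}{u^{q-1}}\right)^{\delta(u)} .
\]
We call $\Phi$ the \emph{excess polynomial}. All our results come from the
next statement.

\begin{proposition}\label{prop:key}
Let $\cF\ge0$ be integer-valued, let $D=\max_{u\ne0}w_\cF(u)$, and let $s$
be the cost. Every exponent $m$ occurring in $\Phi$ has $\rho(m)\le s$.
Consequently, for every subspace $U\le V$,
\[
 \rho\bigl(D+(q-1)J\bigr)>s\quad\Longrightarrow\quad[T^J]\,\Pi_U(T)=0 .
\]
\end{proposition}

\begin{proof}
Put $N=|\cF|$ and $t=N-D\ge0$, so that $s=N-qt$. The polynomial
$R=\prod_P\lambda_P^{\cF(P)}$ has degree $N$ and vanishes at each $u\in V$
to order $N-w_\cF(u)=t+\delta(u)\ge t$.

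\emph{Step 1: A curve through all points of $V$.}
For a subspace $U\le V$, the polynomial $\Omega_U=\prod_{u\in U}(z-u)$ is
linearized: its exponents are powers of $q$ \cite{Ore}. Write
$\Omega=\Omega_V$. For $\lambda\in V^*$, let $X_\lambda\in K[z]$ be the
unique polynomial of degree less than $q^k$ with $X_\lambda(u)=\lambda(u)$
on $V$. The map $\lambda\mapsto X_\lambda$ is $\F_q$-linear. For
$\lambda\ne0$, the polynomial $\Omega_{\ker\lambda}$ induces an
$\F_q$-linear map on $V$ with kernel $\ker\lambda$, so $X_\lambda$ is a
nonzero constant multiple of it. Let $X=(X_1,\ldots,X_k)$ correspond to
the coordinate forms. Then, for some $\kappa\in K^*$,
\[
 R(X)=\prod_PX_{\lambda_P}^{\cF(P)}
     =\kappa\prod_{u\in V}(z-u)^{t+\delta(u)}=\kappa\,\Omega^t\Phi .
\]
Moreover, $X_i^q-X_i$ has degree $q^k$ and vanishes on $V$, so it equals
$\kappa_i\Omega$ for some $\kappa_i\in K$.

\emph{Step 2: The exponents.}
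Substitute $X$ in Lemma~\ref{lem:order} and cancel $\Omega^t$. This writes
$\Phi$ as a $K$-linear combination of the polynomials
\[
 R_\alpha(X)\,\Omega^{|\alpha|-t},\qquad|\alpha|\ge t.
\]
By \eqref{eq:rho}, the exponents of $X_i$ have $\rho=1$ and those of
$\Omega$ have $\rho\le q$. By subadditivity, every exponent of the
displayed polynomial has
\[
 \rho\le(N-q|\alpha|)+q(|\alpha|-t)=s.
\]

\emph{Step 3: Passage to a subspace.}
Since $\prod_{a\in\F_q^*}(z-au)=z^{q-1}-u^{q-1}$, the polynomial $\Phi$ is
a nonzero constant multiple of $z^D\,\Pi_V(-z^{q-1})$. This proves the
implication for $U=V$. In general, change the basis so that $U$ is spanned
by $\eta_1,\ldots,\eta_r$. In $\Pi_V$, substitute
\[
 \eta_i\mapsto\varepsilon\eta_i\quad(i\le r),\qquad
 T\mapsto\varepsilon^{q-1}T,
\]
where $\varepsilon$ is a new indeterminate. The coefficient of $T^J$
remains zero. The factors with $u\in U$ are unchanged. Each other factor
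is regular at $\varepsilon=0$ and takes the value $1$ there. Setting
$\varepsilon=0$ gives $[T^J]\,\Pi_U=0$.
\end{proof}

\section{The length bound and the digit congruences}\label{sec:bound}

One-dimensional subspaces in Proposition~\ref{prop:key} already give the
main inequality.

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Deleting zero coordinates only decreases $n$, so assume there are none.
Take $\mu\ge\max M$ in \eqref{eq:complement}, and let $u$ be the message
of $c$. Then
\[
 [T^J]\,\Pi_{\langle u\rangle}(T)=\binom{\wt(c)-d}{J}u^{-(q-1)J}\ne0.
\]
Proposition~\ref{prop:key} gives $\rho(D+(q-1)J)\le s$, and
\eqref{eq:dictionary} turns this into $n\ge B_q(k,d;J)$.
\end{proof}

For the digit congruences, choose $J$ so that adding $(q-1)J$ to $D$
produces no carry. Note that $a_0,\ldots,a_{k-2}$ are the lowest digits of
$D$, and that \eqref{eq:dictionary} gives
\begin{equation}\label{eq:gain}
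 (q-1)\bigl(B_q(k,d;J)-g_q(k,d)\bigr)=\rho\bigl(D+(q-1)J\bigr)-\rho(D).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:digits}]
(i) Let $I$ be the set of indices in question and put $J=\sum_{i\in I}q^i$.
By Lucas' theorem, $J\preceq\wt(c)-d$. Adding $(q-1)J$ to $D$ changes
$|I|$ zero digits to $q-1$. By \eqref{eq:gain},
$B_q(k,d;J)=g_q(k,d)+|I|$.

(ii) The case $j=q$ is trivial, so let $j<q$ and $J=jq^i$. Then
\[
 (q-1)J=(q-j)q^i+(j-1)q^{i+1}.
\]
We have $a_i+q-j<q$ and $a_{i+1}+j-1<q$, and $\rho$ is additive on
multiples of $q^{k-1}$. Hence
\begin{equation}\label{eq:nocarry}
 \rho\bigl(D+(q-1)jq^i\bigr)=\rho(D)+q-1.
\end{equation}
Thus $B_q(k,d;J)=n+1$, and Theorem~\ref{thm:bound} gives
$\binom{e_i}{j}\equiv\binom{\wt(c)-d}{J}\equiv0\pmod p$. For the last
assertion take $j=a_i+1$.

(iii) Here $a_0=\dots=a_{h-1}=0$ and $a_h=q-b$. Apply (ii) with $j$ a power
of $p$. For $i\le h-2$ it shows that $e_i=0$. For $i=h-1$ it shows that
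$p^{1+\lfloor\log_pb\rfloor}$ divides $e_{h-1}$. The stated divisor
therefore divides every excess, and it also divides $d$.
\end{proof}

\section{Optimality of the length bound}\label{sec:optimal}

The lower bound in Theorem~\ref{thm:optimal} follows from
Theorem~\ref{thm:bound} and the transitivity of $\preceq$. We attain it
over prime fields by adding and subtracting subspaces, and then show that
it cannot always be attained over $\F_8$.

\subsection{Units, pencils, and blocks}

Let $q=p$ and $k\ge2$. For a subspace $W\le V$ of codimension $i+1$, call
$[W]=p^i\one_W$ a \emph{unit of level $i$}. It is the excess function of
the pair $(\one_{\PG(W^\perp)},p^i)$, whose cost is $1$. An integer
combination of units is thus the excess function of a pair whose cost is
the sum of the coefficients.

Use coordinates $x_0,\ldots,x_{k-2},y$ on $V$, and put
\[
 V_i=\{x_0=\dots=x_{i-1}=0\},\quad Y=\{y=0\},\quad
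 u=(0,\ldots,0,1),\quad u'=(1,0,\ldots,0,1),
\]
with $V_0=V$. The construction has three ingredients.

A \emph{pencil of level $i$}, for $i\le k-2$, is a sum of $p$ units, each
of the form $[V_{i+1}]$ or $[V_i\cap\{y=cx_i\}]$ with $c\in\F_p$, minus the
unit $[V_{i+1}\cap Y]$ of level $i+1$. Repetitions are allowed. A pencil is
nonnegative, vanishes at $0$, and has cost $p-1$. Outside $Y$ it equals the
sum of its $p$ units.

An \emph{opening term of level $l$} is $[V_l\cap Y]-[V_{l+1}]$. It has
cost $0$ and vanishes at $0$. It is negative only on $V_{l+1}\setminus Y$,
where it equals $-p^l$.

A \emph{block} on the levels $l,\ldots,m$ consists of this opening term and
the following units, which compensate for its negative values. For each
$i$ with $l<i\le m$, the \emph{shell} $V_i\setminus(V_{i+1}\cup Y)$ is
covered by $p-1$ units
\[
 [V_{i'}\cap\{y=cx_i\}],\qquad c\in\F_p^*,
\]
where the level $i'\in\{l,\ldots,i\}$ may be chosen freely for each $c$.
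The remaining set $V_{m+1}\setminus Y$ is covered by $j+1$ \emph{top units}
$[V_{m+1}]$, where $0\le j<p$. Any of these units may be members of
pencils. A block is nonnegative and vanishes at $u'$. Its value at $u$ is
\begin{equation}\label{eq:block}
 (j+1)p^m-p^l,
\end{equation}
which has digit $j$ in position $m$ and digit $p-1$ in positions
$l,\ldots,m-1$.

\subsection{The construction over a prime field}

We choose the blocks greedily and, at the same time, choose the integer
$J'$ that certifies optimality.

\begin{lemma}\label{lem:construction}
Let $D=\sum_{i\le k-2}a_ip^i$ with $0\le a_i<p$, and let $J\ge0$. There are
an integer $J'\preceq J$ and an integer combination $\delta\ge0$ of units,
of cost $\rho(D+(p-1)J')$, such that
\[
 \delta(0)=D,\qquad\delta(u')=0,\qquad J\preceq\delta(u).
\]
\end{lemma}

\begin{proof}
First let $J=\sum_{i\le k-2}j_ip^i<p^{k-1}$. Start with a stock of $a_i$
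units of each level $i$, whose subspaces are still to be chosen. Process
$i=0,\ldots,k-2$ in order. Let $\gamma$ be the number of unused stock units
from the earlier levels of the currently open block, with $\gamma=0$ if no
block is open, and put $z=a_i+\gamma$. If no block is open, do the
following.
\begin{enumerate}
\item[(1)] If $j_i\le z$, use $j_i$ stock units as $[V_{i+1}]$. Put $j_i'=0$.
\item[(2)] If $j_i>z$, open a block at level $i$. Put $j_i'=z+1$; the new
$\gamma$ is $z$.
\end{enumerate}
If a block is open, exactly one of the following applies.
\begin{enumerate}
\item[(3)] If $z<j_i$, cover shell $i$ by the pencil containing each
$[V_i\cap\{y=cx_i\}]$ once. Put $j_i'=z+1$; the new $\gamma$ is $z$.
\item[(4)] If $p-1\le z\le p-1+j_i$, cover shell $i$ by $p-1$ of the $z$
available units. Both $j_i'$ and the new $\gamma$ are $z-(p-1)$.
\item[(5)] If $j_i\le z<p-1$, close the block. A pencil supplies $j_i+1$
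top units and $p-1-j_i$ units of shell $i$, and the stock supplies the
other $j_i$ shell units. Put $j_i'=0$.
\item[(6)] If $z\ge p+j_i$, close the block from the stock, with $j_i+1$
top units and $p-1$ shell units. Put $j_i'=0$, and reset to $0$ all digits
$j'$ chosen at or after the most recent step of kind (2) or (3).
\end{enumerate}
At every stage $\gamma\le p-1$. Hence $a_i\ge j_i+1$ in step (6), and the
top units are available at level $i$. If a block is still open after level
$k-2$, close it with the pencil $p[V_{k-1}]-[V_{k-1}\cap Y]$, which supplies
$p$ top units. Place every unused stock unit of level $i$ at
$[V_i\cap Y]$, and let $\delta$ be the sum of everything chosen.

Then $\delta\ge0$, $\delta(0)=D$ and $\delta(u')=0$. By \eqref{eq:block},
digit $i$ of $\delta(u)$ is $j_i$ or $p-1$, so $J\preceq\delta(u)$. Each
step has $j_i'\le j_i$, so $J'=\sum j_i'p^i\preceq J$. The cost is
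$\rho(D)+(p-1)r$, where $r$ is the number of pencils.

It remains to evaluate $\rho$ at
\[
 D+(p-1)J'=\sum_{i=0}^{k-1}(a_i+j'_{i-1}-j'_i)p^i,
 \qquad j'_{-1}=j'_{k-1}=0.
\]
The coefficients sum to $\rho(D)$. Normalize them from the bottom. Apart
from resets, induction on $i$ shows that position $i$ holds $z-j_i'$ when
it is reached. In steps (2) and (3) this is $-1$, so we borrow once; the
digit becomes $p-1$ and the next position receives the new $\gamma$. In
step (4) it is $p-1$, and the next position again receives the new
$\gamma$. In steps (1) and (5) it is $z<p$, and the next position receives
nothing. A reset removes the last borrow of its block: that position keeps
the digit $z<p$, and the later positions of the block keep the digits of
$D$. There are no other borrows or carries.

Each borrow increases the coefficient sum by $p-1$. A block with $r_0$
steps of kind (3) has $r_0$ borrows and $r_0$ pencils if it is closed by
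(6), and $r_0+1$ of each otherwise. Hence
$\rho(D+(p-1)J')=\rho(D)+(p-1)r$, as required.

For general $J$, apply this to $J\bmod p^{k-1}$. With
$m=\lfloor J/p^{k-1}\rfloor$, add $m$ pencils $p[V_{k-1}]-[V_{k-1}\cap Y]$
to $\delta$, and add $mp^{k-1}$ to $J'$. Then $\delta(u)$ increases by
$mp^{k-1}$, while the cost and $\rho(D+(p-1)J')$ both increase by $(p-1)m$.
\end{proof}

\subsection{Proof of the optimality theorem}

For the counterexample we use the criterion of Deng and Zhang
\cite[Theorem 3.5]{DengZhang}: \emph{if $t\ge1$ and a $q$-ary code of
dimension at least two has more than $(q-1)p^{t-1}$ subcodes of codimension
one that are $p^t$-divisible, then it is $p^t$-divisible.} The instance
needed here also follows from \cite[Theorem 1.2 and Lemma 4.4]{Zhang}.

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
Let $q=p$, and let $(\cF,D)$ be the pair with the excess function of
Lemma~\ref{lem:construction}. For large $\mu$, the function $\mu-\cF$
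defines a code with $d=\mu p^{k-1}-D$ in which $u$ has excess $\delta(u)$.
By \eqref{eq:dictionary} its length is $B_p(k,d;J')$. There are only
finitely many values of $D$, so this covers all large $d$.

Now let $q=8$, $k=3$, $J=6$ and $d\equiv8\pmod{64}$, so $D=56$. For
$J'=0,2,4,6$, the numbers $D+7J'=56,70,84,98$ all have $\rho=7$. By
\eqref{eq:gain}, the maximum in the theorem is $g_8(3,d)$. Suppose that a
Griesmer code has a message $u$ with $6\preceq\delta(u)$. Then
$\delta(u)\ge6$ and $4\nmid\delta(u)$. The minihyper $\cF$ has size $63$,
and the line of a message $v$ has multiplicity $7+\delta(v)$. Let $\ell$ be
the line of $u$ and let $E$ be the zero set of $\cF$.

The nine lines through a point of $E$ have total multiplicity $63$, so each
has multiplicity $7$. Hence $\ell\cap E=\emptyset$, and each point of $E$
gives a subcode of codimension one and constant weight $d$. The code is not
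$4$-divisible, so $|E|\le14$. The $64$ points outside $\ell$ carry
multiplicity $56-\delta(u)\le50$. It follows that $\delta(u)=6$, that
$|E|=14$, and that $\cF=1$ at the other points outside $\ell$.

The nine points of $\ell$ have positive multiplicities with sum $13$. One
of them, $Q$, has multiplicity $1+m$ with $1\le m\le4$. A line through $Q$
that meets $E$ has multiplicity $7$, so it contains exactly $m+2$ points of
$E$. Therefore $m+2$ divides $14$, which is impossible.
\end{proof}

\section{Splitting minihypers}\label{sec:splitting}

Two-dimensional subspaces in Proposition~\ref{prop:key} control the carries
that occur when excesses are added along a line. When there is no carry,
the low digits of the excess function come from a minihyper of their own.

\subsection{A lacunary lemma on a projective line}

The next lemma plays the role that R\'edei's lacunary polynomials play in
\cite{Blokhuis,Ball}. Its proof uses the uniqueness of short power-sum
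representations.

\begin{lemma}\label{lem:line}
Let $q=p$, let $U\le V$ have dimension two, and let
$\epsilon:\PG(U)\to\Z_{\ge0}$ vanish at some point. If $1\le j\le(p+1)/2$
and
\[
 [T^j]\prod_{\langle u\rangle\in\PG(U)}
   \left(1+\frac T{u^{p-1}}\right)^{\epsilon(u)}=0,
\]
then $\sum_{Q\in\PG(U)}(\epsilon(Q)\bmod p)<j$.
\end{lemma}

\begin{proof}
Since $j<p$, we may reduce the values of $\epsilon$ modulo $p$. Choose a
basis $u_0,u_1$ of $U$ with $\epsilon(u_1)=0$, and put
\[
 \tau=\frac{u_0}{u_1},\qquad
 \epsilon_\alpha=\epsilon(u_0-\alpha u_1),\qquad
 \phi(X)=\prod_{\alpha\in\F_p}(X-\alpha)^{\epsilon_\alpha},\qquad m=\deg\phi.
\]
Then $\tau$ is transcendental over $\F_p$. Define the Hasse derivatives by
$\phi(X+Z)=\sum_l\phi^{[l]}(X)Z^l$.

\emph{Step 1: A vanishing derivative.}
We have $(u_0-\alpha u_1)^{1-p}=u_1^{1-p}(\tau-\alpha)/(\tau^p-\alpha)$.
After rescaling $T$ and multiplying by $\phi(\tau^p)$, the product in the
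statement becomes
\[
 \sum_{l=0}^mT^l(1+T)^{m-l}(\tau-\tau^p)^l\phi^{[l]}(\tau^p).
\]
The powers $(\tau-\tau^p)^l$ with $0\le l<p$ are linearly independent over
$\F_p(\tau^p)$. Hence $\binom{m-l}{j-l}\phi^{[l]}=0$ for
$0\le l\le\min(j,m)$. Put $r=m\bmod p$. The case $l=0$ gives $r<j$, so
$2r\le p-1$. We must show that $m=r$. Suppose instead that $m\ge p$. For
$l=r+1$ we have $m-l\equiv-1\pmod p$, so the binomial coefficient is
nonzero and $\phi^{[r+1]}=0$. Thus $\phi^{[l]}=0$ for $r<l<p$.

\emph{Step 2: A short power-sum representation.}
By Step 1, over an algebraic closure of $\F_p(\tau)$,
\[
 \frac{\phi(\tau+Z)}{\phi(\tau)}\equiv
 \prod_i\left(1+\frac Z{\tau-\beta_i}\right)^{n_i}\pmod{Z^p},
\]
with distinct $\beta_i\ne\tau$, $n_i\ge1$ and $\sum n_i\le r$. Logarithmic
differentiation gives
$\sum_\alpha\epsilon_\alpha(\tau-\alpha)^{-l}=\sum_in_i(\tau-\beta_i)^{-l}$
for $1\le l<p$. The same holds for $l=p$, by raising the case $l=1$ to the
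$p$-th power. Expanding in powers of $\tau-X$, we obtain
\begin{equation}\label{eq:quadrature}
 \sum_\alpha\frac{\epsilon_\alpha\psi(\alpha)}{\tau^p-\alpha}
 =\sum_i\frac{n_i\psi(\beta_i)}{\tau^p-\beta_i^p}
\end{equation}
for every polynomial $\psi$ of degree less than $p$. The choice
$\psi=(\tau^p-X)X^l$ gives
\begin{equation}\label{eq:moments}
 \sum_\alpha\epsilon_\alpha\alpha^l=\sum_i\omega_i\beta_i^l
 \quad(0\le l\le p-2),\qquad
 \omega_i=n_i\,\frac{\tau^p-\beta_i}{\tau^p-\beta_i^p}.
\end{equation}

\emph{Step 3: The nodes lie in $\F_p$.}
The left side of \eqref{eq:moments} lies in $\F_p$, so the pairs
$(\beta_i^p,\omega_i^p)$ represent the same $p-1$ sums. The two
representations involve at most $2r\le p-1$ nodes in total. By the
Vandermonde determinant, the Frobenius map permutes the pairs
$(\beta_i,\omega_i)$ with $\omega_i\ne0$. These $\beta_i$ and $\omega_i$
are therefore algebraic over $\F_p$. Since $\tau$ is transcendental, the
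formula for $\omega_i$ forces $\omega_i=n_i$ and $\beta_i\in\F_p$.

Now $l=0$ in \eqref{eq:moments} gives
$\sum_{\omega_i\ne0}n_i\equiv r\pmod p$. As $\sum n_i\le r<p$, no
$\omega_i$ is zero and $\sum n_i=r$. Finally, let $\psi$ in
\eqref{eq:quadrature} run through the indicator polynomials of the elements
of $\F_p$. We find that $\epsilon_{\beta_i}=n_i$ and that all other
$\epsilon_\alpha$ vanish. Hence $m=r$, a contradiction.
\end{proof}

\subsection{Proof of the extension theorem}

For $u\ne0$, the points $P$ with $\lambda_P(u)=0$ form a hyperplane $H_u$,
which we identify with $\PG((V/\langle u\rangle)^*)$. A form that is not
zero on a two-dimensional subspace $U\ni u$ is nonzero at exactly $q$
points of $\PG(U)$. Hence every rational-valued $\cF$ satisfies
\begin{equation}\label{eq:restriction}
 \sum_{Q\in\PG(U)}w_\cF(Q)
 =q\,w_\cF(u)+q\,w_{\cF|H_u}\bigl(U/\langle u\rangle\bigr).
\end{equation}
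Suppose that $\cF$ is a minihyper of type $D$ and $\delta(u)=0$. Then
$\cF|H_u$ has size $L_k(D)-D=L_{k-1}(\lfloor D/q\rfloor)$, and
\eqref{eq:restriction} bounds its weights by $\lfloor D/q\rfloor$. It is
therefore a minihyper of type $\lfloor D/q\rfloor$, and its excess function
$\delta_u$ satisfies
\begin{equation}\label{eq:residual}
 \sum_{Q\in\PG(U)}\delta(Q)=a_0+q\,\delta_u\bigl(U/\langle u\rangle\bigr).
\end{equation}

\begin{proposition}\label{prop:split}
Let $\cF$ be a minihyper of type $D=\sum a_iq^i$. Let $0\le h\le k-1$, and
if $h\ge1$ assume {\rm(a)} or {\rm(b)} of Theorem~\ref{thm:extension},
reading $p^{h-1}\mid d$ as $p^{h-1}\mid D$. Put $a=D\bmod q^h$. Then
$\cF=\cF_0+\cF_1$, where $\cF_0$ is a minihyper of type $a$ with excess
function $\delta\bmod q^h$, and $\cF_1$ is a minihyper of type $D-a$.
\end{proposition}

\begin{proof}
Put $\delta_0=\delta\bmod q^h$, and let $\cF_0$ be the rational-valued
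function with $w_{\cF_0}=a-\delta_0$. The weights of $\cF_0$ and of
$\cF_1=\cF-\cF_0$ are at most $a$ and $D-a$, respectively. Since
$L_k(D)=L_k(a)+L_k(D-a)$, Lemma~\ref{lem:minihyper} gives the conclusion as
soon as $\cF_0$ is integer-valued. We use induction on $h$ and, for fixed
$h$, on $a_0$. For $h=0$ we have $\cF_0=0$, so let $h\ge1$.

\medskip\noindent
\emph{Case 1: some point $P$ lies on no $H_u$ with $\delta(u)=0$.}
Then $\cF'=\cF-\one_P$ has all weights at most $D-1$, so
$L_k(D)-1\le L_k(D-1)$. This forces $a_0\ge1$, and $\cF'$ is a minihyper of
type $D-1$ that still satisfies the hypothesis. By induction
$\cF'=\cF_0'+\cF_1'$, where the excess function of $\cF_1'$ is divisible by
$q^h$. The minihyper $\cF_0'+\one_P$ has type $a$, so its excess function
takes values in $[0,a]$. It is congruent to $\delta$ modulo $q^h$ and
therefore equals $\delta_0$. Thus $\cF_0=\cF_0'+\one_P$ is integer-valued.

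\medskip\noindent
\emph{Case 2: every point lies on some $H_u$ with $\delta(u)=0$.}
It suffices to prove that $\cF_0|H_u$ is integer-valued for each such $u$.
We claim that every two-dimensional $U\ni u$ satisfies
\begin{equation}\label{eq:nooverflow}
 \sum_{Q\in\PG(U)}\delta_0(Q)<q^h .
\end{equation}
Under (a), apply Theorem~\ref{thm:digits}(ii) with $i=h-1$ and
$j=1,p,\ldots,q/p$. It gives $e_{h-1}=0$ for every message. The sum then
has at most $q$ nonzero terms, each less than $q^{h-1}$.

Under (b), Theorem~\ref{thm:digits}(ii) gives $\delta=p^{h-1}\epsilon$ with
$\epsilon$ integer-valued. Put $j=a_{h-1}+1$. By \eqref{eq:nocarry} and
Proposition~\ref{prop:key}, the coefficient of $T^{jp^{h-1}}$ in $\Pi_U$
vanishes. This coefficient is the $p^{h-1}$-th power of the one in
Lemma~\ref{lem:line}, and that lemma gives \eqref{eq:nooverflow}.

Reducing \eqref{eq:residual} modulo $q^h$ and using \eqref{eq:nooverflow},
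we get $\sum_Q\delta_0(Q)=a_0+q(\delta_u\bmod q^{h-1})$. Now
\eqref{eq:restriction}, applied to $\cF_0$, yields
\[
 w_{\cF_0|H_u}=\lfloor a/q\rfloor-(\delta_u\bmod q^{h-1}).
\]
So $\cF_0|H_u$ is the function attached in the same way to $\cF|H_u$ and
$h-1$. The digits of $\lfloor D/q\rfloor$ satisfy the hypothesis for $h-1$,
and induction shows that $\cF_0|H_u$ is integer-valued.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
Write the column multiplicities of $C$ as $M=\mu-\cF$, with
$\mu=\lceil d/q^{k-1}\rceil$, and split $\cF$ by
Proposition~\ref{prop:split}. Since $\cF_0\ge0$, the function
$\mu-\cF_1=M+\cF_0$ defines a code from which $C$ is obtained by
puncturing. This code is Griesmer, its minimum distance is
$d+a=q^h\lceil d/q^h\rceil$, and its excesses $\delta-\delta_0$ are
divisible by $q^h$.
\end{proof}

\subsection{Completion of the classification}

Splitting reduces the classification to one nonzero digit. That case is
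known \cite{GS}, but a short induction now suffices.

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
We show by induction on $k$ that a minihyper whose digits are all less than
$p/2$ is a sum of $a_i$ subspaces of dimension $i$, for $0\le i\le k-2$.
For $k=1$ there is nothing to prove. Proposition~\ref{prop:split}(b),
applied for $h=1,2,\ldots$ in turn, reduces the claim to the types
$D=xp^i$ with $1\le x<p/2$. For $i=0$ the minihyper consists of $x$ points.
Let $i\ge1$. By induction on $x$, it is enough to find a subspace $S$ of
dimension $i$ such that $\cF-\one_S$ has type $D-p^i$.

By Theorem~\ref{thm:digits}(ii), $p^i$ divides $\delta$. Some $u\ne0$ has
$\delta(u)>0$, since otherwise $\cF$ would be the non-integral constant
$D/p^{k-1}$. Write $\delta(u)=ep^i$ with $1\le e\le x$. If $i=k-2$, take
$S=H_u$. Subtracting it lowers every weight by $p^i$ except that of
$\langle u\rangle$, which is already at most $D-p^i$.

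If $i<k-2$, then $\cF|H_u$ has size $xv_i+ep^i=(x-e)v_i+ev_{i+1}$. By
\eqref{eq:restriction}, its weights are at most
\[
 \frac{D+(p-1)\delta(u)}p=(x-e)p^{i-1}+ep^i.
\]
It is a minihyper of this type, so by induction on $k$ it contains a
subspace $S$ of dimension $i$. If $S\subseteq H_v$, then
$\delta(v)\ge v_{i+1}-xv_i>0$, and hence $\delta(v)\ge p^i$. For every
other $v\ne0$, subtracting $S$ lowers the weight by $p^i$. Thus
$\cF-\one_S$ has type $D-p^i$.
\end{proof}

The numerical conditions are needed already in the plane.

\begin{remark}\label{rem:sharp}
Let $p$ be odd. The projective triangle in $\PG(2,p)$ is a blocking set of
size $3(p+1)/2$ containing no line. It is a minihyper with $a_1=1$ and
$a_0=(p+1)/2$ that does not split at $h=1$. Hence the condition $2a_i<p$
cannot be weakened in Theorem~\ref{thm:extension}(b) or in
Theorem~\ref{thm:classification}. A conic gives a Griesmer $[p+1,3,p-1]_p$
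code with $a_0=1$ and $a_1=p-1$, and it does not extend to a hyperoval.
Hence the condition $a_{h-1}+a_h<p$ cannot be weakened either. We do not
know whether the hypothesis $p^{h-1}\mid d$ can be omitted from
Theorem~\ref{thm:extension}(b) when $a_{h-1}>0$.
\end{remark}

\end{document}
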